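\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\OPT}{\operatorname{OPT}}
\newcommand{\ON}{\operatorname{ON}}
\newcommand{\Gap}{\operatorname{Gap}}

\title{A Short Proof of the Nearly Tight Lower Bound for\\
Matroid Intersection Prophet Inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fotakis, Platanos, and Tolias recently showed that no online algorithm for
prophet inequalities under $q$ partition matroids has competitive ratio below
$q/(4\log(1+(e-1)q))$. We give a one-page, self-contained proof of their
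theorem, constant included. Our instance is a pared-down version of theirs. We
bound its online value by pausing the algorithm once, and its offline value by
one union bound. These steps replace an exponential potential and an adaptive
greedy allocation.

A short coupling then gives the same bound for i.i.d.\ values, where the
previous bound was $q^{1-o(1)}$. The common distribution has $q+1$ atoms, so
the corresponding question for i.i.d.\ Bernoulli values stays open.
\end{abstract}

\section{Introduction}

A prophet inequality compares two ways of choosing a feasible set of elements
with independent random values. An online algorithm sees the values one at a
time and decides on each element immediately, while a prophet chooses after
seeing them all. When only one element may be chosen, the prophet's advantage
is at most a factor of $2$~\cite{KS77,Cahn}, and the same holds under any
single matroid~\cite{KW12}.

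Under $q$ matroids the advantage is $O(q)$~\cite{KW12,FSZ16}. The factor $q+1$
was obtained for unit-capacity partition matroids by Correa et
al.~\cite{CCFPW22}, and is now known for arbitrary matroids~\cite{KP26,MNV26}.
Lower bounds progressed from $\Omega(\sqrt q)$~\cite{KW12} to
$q^{1/2+\Omega(1/\log\log q)}$~\cite{SVW23}, until Fotakis, Platanos, and
Tolias~\cite{FPT26} proved the following nearly linear bound. Here $\Gap(I)$
denotes the prophet's expected value on $I$ divided by that of the best online
algorithm, which may be randomized.

\begin{theorem}[{\cite[Theorem 1]{FPT26}}]\label{thm:main}
Let $q\ge2$ be an integer. Some finite instance $I$, constrained by the
intersection of $q$ partition matroids with capacity one in every block,
satisfies
\[
  \Gap(I)\ge\frac{q}{4\log\bigl(1+(e-1)q\bigr)}.
\]
\end{theorem}

Our purpose is to give a simpler proof. It uses no outside result, and it
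allows the right-hand side to be replaced by any number below the slightly
larger quantity $q/(4\log q+2)$. Reading the elements as bundles of items also
recovers the auction form of the theorem.

\begin{theorem}[{\cite[Theorem 2]{FPT26}}]\label{thm:auction}
Let $d\ge2$ be an integer. Some finite auction $I$, with items in unit supply
and single-minded buyers who each want at most $d$ items, satisfies
$\Gap(I)\ge d/\bigl(4\log(1+(e-1)d)\bigr)$.
\end{theorem}

\paragraph{I.i.d.\ values.}
The instance of~\cite{FPT26} for Theorem~\ref{thm:main} uses a different
distribution in each of its $q$ layers. For identical distributions, that paper
proves the weaker bound $q\,e^{-O(\sqrt{\log q})}$ by a separate construction.
We show that identical distributions cost nothing.

\begin{theorem}\label{thm:iid}
Theorem~\ref{thm:main} remains true if the values are required to be i.i.d.
The common distribution can be taken to have $q+1$ atoms.
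\end{theorem}

This does not subsume the i.i.d.\ result of~\cite{FPT26}, which has Bernoulli
values and applies to all arrival orders.

\subsection{Other related work}

\paragraph{Combinatorial auctions.}
Marinkovic, Soto, and Verdugo~\cite{MSV} proved an $\Omega(d/\log d)$ bound
when each buyer has a random valuation over many bundles of size at most $d$.
Their online analysis tracks the expectation of $2$ raised to the current
reward, and the potential argument of~\cite{FPT26} is of the same type.

\paragraph{General feasibility constraints.}
In the hard instance of Babaioff, Immorlica, and Kleinberg~\cite{BIK07}, the
first acceptance commits the algorithm to a set with little remaining value.
Rubinstein and Singla~\cite{RS} strengthened the resulting lower bound for
downward-closed constraints by presenting many scales of values in increasing
order; see also Zhang~\cite{Zhang26}. This \emph{big-decisions-first} principle
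underlies the instance of~\cite{FPT26}, and therefore ours.

\subsection{Technical overview}

The elements are words of lengths $1,\ldots,q$, and matroid $j$ forbids two
chosen words from having the same $j$th letter. The alphabet shrinks by a
factor $n$ from each position to the next. Longer words arrive later, are less
often valuable, and are worth more when they are.

This layered design is due to~\cite{FPT26}, as is the estimate that a reward
of $t$ leaves at most an $e^{-t}$ fraction of the later layers available. We
drop their duplicate buyers and define the matroids directly. We also halve the
expected value of each layer and let $n$ be large, where they use the ratio
$8$. These two choices permit a shorter analysis on both sides without losing
the constant.

\paragraph{The online algorithm.}
Once the algorithm has earned $\log q$, only a $1/q$ fraction of each remaining
layer is available, and all of it together has expected value at most $1/2$.
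The estimate is thus needed at just one moment. Splitting a run at the moment
of commitment is familiar from~\cite{BIK07,RS}. Here it removes the
layer-by-layer recursion, the exponential potential, and Jensen's inequality.

\paragraph{The prophet.}
In our instance, a word conflicts in expectation with at most $1/2+O(1/n)$
valuable words of equal or greater length. So the prophet can take all valuable
words and delete those that have such a conflict. This is the standard
alteration method~\cite[Chapter 3]{AS}; a similar rule for packing problems
appears in~\cite{BKNS12}. It removes the greedy process of~\cite{FPT26},
together with its adaptive exposure of values and its counts of free items and
compatible buyers.

\section{Model, preliminaries, and notation}

An instance $I$ specifies a finite ground set, a family of feasible subsets, an
arrival order, and independent nonnegative values $V_x$ with known
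distributions. When $x$ arrives, an online algorithm learns $V_x$ and accepts
or rejects $x$ for good. The accepted set must stay feasible, and its total
value is the \emph{reward}. Let $\ON(I)$ be the supremum of the expected reward
over randomized online algorithms, and let $\OPT$ be the largest total value of
a feasible set. Then $\Gap(I)=\E[\OPT]/\ON(I)$.

A unit-capacity partition matroid is given by a partition of the ground set
into blocks; its independent sets are those meeting each block at most once.
A set is feasible for an intersection of matroids if it is independent in each
of them. Logarithms are natural, $[m]=\{1,\ldots,m\}$, and $|x|$ is the length
of a word $x$.

\section{Proofs of the main results}\label{sec:main}

Fix $q\ge2$ and an integer $n\ge2$, which will be taken large at the end.

\subsection{Construction}

For $k\in[q]$, put $r_k=n^{q+1-k}$, and let \emph{layer $k$} be the set of
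words
\[
  W_k=[r_1]\times\cdots\times[r_k].
\]
The ground set is $W_1\cup\cdots\cup W_q$, and words arrive in any fixed order
of nondecreasing length. Two distinct words $x,y$ \emph{clash} if $x_j=y_j$ for
some $j\le\min(|x|,|y|)$. A set is feasible if no two of its words clash. This
is an intersection of $q$ unit-capacity partition matroids: the $j$th groups
words by their $j$th letter and puts each word shorter than $j$ in a block of
its own.

Independently, each word of $W_k$ is \emph{active} with probability
$p_k=r_k/(2|W_k|)\le1/2$. It has value $v_k=1/r_k$ if active, and $0$
otherwise. Call this instance $I_{q,n}$. No value exceeds $1/n$, and
\begin{equation}\label{eq:mean}
  \E[V_x]=p_kv_k=\frac1{2|W_k|}\qquad(x\in W_k),
\end{equation}
so each layer has total expected value $1/2$.

\subsection{Online value}

\begin{lemma}\label{lem:online}
$\ON(I_{q,n})\le\log q+\frac12+\frac1n$.
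\end{lemma}

\begin{proof}
Fix an online algorithm and its random bits. Pause it as soon as its reward is
at least $\log q$, or at the end if this never happens. Its reward at the pause
is at most $\log q+1/n$. We condition on the history up to the pause and show
that the expected further reward is at most $1/2$.

Suppose layer $k$ still has words to come. Let $a_j$ be the number of active
words of length $j$ accepted so far. No word longer than $k$ has arrived, so
the current reward is $\sum_{j\le k}a_j/r_j\ge\log q$. The $a_j$ words of
length $j$ end in distinct letters, and any word of $W_k$ accepted later must
avoid these letters in position $j$. The fraction of $W_k$ that does so for
every $j\le k$ is
\[
  \prod_{j\le k}\Bigl(1-\frac{a_j}{r_j}\Bigr)
  \le\exp\Bigl(-\sum_{j\le k}\frac{a_j}{r_j}\Bigr)\le\frac1q.
\]
The unseen values are independent of the history, so by~\eqref{eq:mean} the
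expected further reward from layer $k$ is at most $1/(2q)$. Summing over the at
most $q$ remaining layers gives $1/2$.
\end{proof}

\subsection{Value of the optimal solution}

\begin{lemma}\label{lem:offline}
In $I_{q,n}$ we have $\E[\OPT]\ge\frac q2(1-\delta_n)$, where
$\delta_n=\frac12(1-1/n)^{-2}$.
\end{lemma}

\begin{proof}
Call a word $x$ \emph{blocked} if it clashes with an active word of length at
least $|x|$. Whenever two active words clash, one of them is blocked, so the
active unblocked words form a feasible set.

Fix $x\in W_k$. For $j\le k\le\ell$, exactly $|W_\ell|/r_j$ words of $W_\ell$
have the letter $x_j$ in position $j$, and each is active with probability
$r_\ell/(2|W_\ell|)$. By the union bound,
\[
  \Pr[x\text{ is blocked}]
  \le\sum_{j\le k}\sum_{\ell\ge k}\frac{r_\ell}{2r_j}
  =\frac12\sum_{j\le k}n^{j-k}\sum_{\ell\ge k}n^{k-\ell}
  \le\delta_n.
\]
Whether $x$ is blocked depends only on the values of other words. Hence
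$\E[\OPT]\ge(1-\delta_n)\sum_x\E[V_x]=\frac q2(1-\delta_n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $\delta_n\to1/2$, the two lemmas give
\begin{equation}\label{eq:limit}
  \liminf_{n\to\infty}\Gap(I_{q,n})
  \ge\frac{q/4}{\log q+1/2}
  =\frac{q}{4\log(\sqrt e\,q)}
  >\frac{q}{4\log\bigl(1+(e-1)q\bigr)},
\end{equation}
where the last step uses $\sqrt e<e-1$. Any sufficiently large $n$ therefore
works.
\end{proof}

\subsection{Single-minded buyers}

\begin{proof}[Proof of Theorem~\ref{thm:auction}]
Take $q=d$ and create an item $(j,a)$ for each $j\in[d]$ and $a\in[r_j]$. View
the word $x$ as a buyer with value $V_x$ for the bundle
$\{(j,x_j):j\le|x|\}$. Two buyers' bundles intersect exactly when their words
clash, so this auction is the instance $I_{d,n}$, and~\eqref{eq:limit} applies.
\end{proof}

\section{Identically distributed values}\label{sec:iid}

One distribution can serve all layers at once. In layer $k$, values below $v_k$
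are too small to matter and values above $v_k$ are too rare.

\begin{proof}[Proof of Theorem~\ref{thm:iid}]
Keep the words, matroids, and order of $I_{q,n}$. Since $v_1<\cdots<v_q$ and
$1>p_1>\cdots>p_q$, we can give the words i.i.d.\ values
$U_x\in\{0,v_1,\ldots,v_q\}$ with
\[
  \Pr[U_x\ge v_k]=p_k\qquad(k\in[q]).
\]
Call the new instance $I'_{q,n}$. For $x\in W_k$, set
$V_x=v_k\one[U_x\ge v_k]$. These variables are distributed as the values of
$I_{q,n}$, and $V_x\le U_x$. So the bound of Lemma~\ref{lem:offline} also holds
for $I'_{q,n}$.

In the other direction, $U_x<v_k$ implies $U_x\le v_k/n$, and hence
\[
  U_x\le V_x+\frac{v_k}{n}+U_x\one[U_x>v_k]\qquad(x\in W_k).
\]
Sum this over the set accepted by an online algorithm for $I'_{q,n}$. We bound
the three terms in turn.

The first term sums to the reward of a randomized online algorithm for
$I_{q,n}$, namely the one that sees $V_x$, draws $U_x$ from its conditional
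distribution given $V_x$, and imitates the given algorithm. Its expectation is
at most $\ON(I_{q,n})$.

The second term sums to at most $q/n$, because a feasible set contains at most
$r_k=1/v_k$ words of layer $k$.

For the third term, we sum over all words, accepted or not.
By~\eqref{eq:mean} and $|W_\ell|\ge n^{\ell-k}|W_k|$ for $\ell>k$, the
expectation is at most
\[
  \sum_{k=1}^q|W_k|\sum_{\ell>k}p_\ell v_\ell
  =\sum_{k=1}^q\sum_{\ell>k}\frac{|W_k|}{2|W_\ell|}
  \le\frac{q}{2(n-1)}\le\frac qn.
\]

Thus $\ON(I'_{q,n})\le\ON(I_{q,n})+2q/n$. The error vanishes as $n\to\infty$,
so~\eqref{eq:limit} holds for $I'_{q,n}$ as well.
\end{proof}

\section{Conclusion}

The $\Omega(q/\log q)$ lower bound of~\cite{FPT26} follows from one stopping
time and one union bound, and it persists for i.i.d.\ values. Two questions
raised in that paper remain open. One is whether the optimal ratio has order
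$q$, order $q/\log q$, or something in between. The other is whether i.i.d.\
Bernoulli values already force $\Omega(q/\log q)$; our argument depends on
having $q$ well-separated positive values.

\section*{AI Methodology}
The proofs and text of this paper were produced by an AI model, Claude, working
from~\cite{FPT26}. They have not been refereed or machine-checked.

\end{document}
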